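\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\head}[1]{\bigskip\noindent\textbf{#1}}

\begin{document}

\title{The cohomology and characteristic classes of String groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $n$ we express the mod $2$ cohomology groups of the classifying space of $String(n)$ as the homology of an explicit complex of symmetric polynomials. The cohomology ring is polynomial precisely when $n\leq 19$. In general the components of its Stiefel--Whitney subring correspond to the maximal triply even binary codes of length $n$.

We also show that the first unstable mod $2$ characteristic class of $String(n)$ has degree $2^{\sqrt{n}+O(\log n)}$, and prove the corresponding result at every stage of the Whitehead tower. The integral cohomology is obtained for $n\leq 19$, in an exponentially long range for all $n$, and in all degrees after inverting $2$.

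\begin{description}
\item[2020 Mathematics Subject Classification] 55R40, 55T20, 57R20, 94B05
\item[Key words and phrases:] String groups, classifying spaces, characteristic classes, triply even codes
\end{description}
\end{abstract}

\section{Introduction}

The string group $String(n)$ is the $3$--connected cover of $Spin(n)$. Its classifying space is the homotopy fiber of $\frac{1}{2}p_{1}:B_{Spin(n)}\rightarrow K(\Z,4)$, and belongs to the Whitehead tower
\[
\cdots \rightarrow B_{Fivebrane(n)}\rightarrow B_{String(n)}\rightarrow B_{Spin(n)}\rightarrow B_{SO(n)}.
\]
This paper studies the cohomology of $B_{String(n)}$ for finite $n$, mainly at the prime $2$.

For $B_{Spin(n)}$ the mod $2$ cohomology is due to Quillen \cite{Q}. The integral cohomology was treated by Benson and Wood \cite{BW} and by Duan \cite{Du}, who points to $B_{String(n)}$ and $B_{Fivebrane(n)}$ as the next goals. For $n=\infty$ Stong \cite{St} found the mod $2$ cohomology of the whole tower. For a simple Lie group $G$, Harada and Kono \cite{HK1,HK2} computed the mod $\ell$ cohomology of the $4$--connected cover of $B_{G}$ at odd primes $\ell$, and in a few cases at $2$. Castellana, Crespo and Scherer \cite{CCS} proved that it is always finitely generated as an algebra over the Steenrod algebra. To our knowledge the case of general $G=Spin(n)$ at the prime $2$ has remained open.

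Quillen's calculation succeeds because the relations among the Stiefel--Whitney classes of a spin bundle are generated by a regular sequence. We show that the analogous statement for string bundles holds for $n\leq 19$ and fails for every $n\geq 20$. In fact the relations encode the classification of maximal triply even codes, which is known only in small lengths \cite{BM}. This is why our answer for general $n$ is a complex rather than a list of generators and relations. On the other hand, the failure becomes visible only in very high degrees. The map $B_{String(n)}\rightarrow B_{String}$ is merely $n$--connected, yet for $n=1000$ it is onto in mod $2$ cohomology in all degrees below $2^{31}$.

One part of the integral problem is left open. For $n\geq 20$ and outside the range of Theorem F, we obtain the mod $2$ cohomology groups, but not all the cup products or the higher Bocksteins.

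\head{Remark 1.1.} As in \cite{Du} we assume $n\geq 7$ throughout. The smaller spin groups are products of unitary and symplectic groups.$\square$

\section{The main results}

Write $X_{n}=B_{String(n)}$ and $m=[n/2]$. Restriction to the diagonal subgroup of $O(n)$ identifies
\[
R:=H^{\ast}(B_{O(n)};\F_{2})=\F_{2}[w_{1},\cdots ,w_{n}]
\]
with the symmetric polynomials in $S:=\F_{2}[x_{1},\cdots ,x_{n}]$, and $S$ is a free $R$--module. Put $s_{i}=\sum_{a}x_{a}^{i}$ and $\partial_{a}=\partial /\partial x_{a}$. With $\alpha(j)$ the number of ones in the binary expansion of $j$, set
\[
\I_{e}=\{i\geq 1\mid \alpha(i-1)\leq e\},\qquad \I=\I_{2}=\{1,\cdots ,7,9,10,11,13,17,18,19,21,\cdots \}.
\]
If $2i\in \I_{e}$, then $i\in \I_{e}$.

\head{Definition 2.1.} Let $\omega_{i}$, $i\geq 1$, be the integral symmetric functions defined by
\[
s_{2^{v}k}=\sum_{j=0}^{v}2^{j}\,\omega_{2^{j}k}^{2^{v-j}},\qquad k\text{ odd},\ v\geq 0. \tag{2.1}
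\]
Thus $(\omega_{k},\omega_{2k},\omega_{4k},\cdots )$ is the sum of the Teichm\"{u}ller vectors $[x_{a}^{k}]$ in the ring of $2$--typical Witt vectors. The mod $2$ reductions of the $\omega_{i}$, in $R$ or in $H^{\ast}(B_{O};\F_{2})$, are called \textsl{the Witt classes} (compare \cite{Hu}).$\square$

\head{Definition 2.2.} Let $\varepsilon_{i}$, $i\in \I$, be commuting variables with $\varepsilon_{i}^{2}=0$. Start from $\theta=0$ and, for each $i\in \I$ in increasing order, make the replacement
\[
\theta \longmapsto \theta +\varepsilon_{i}\,\omega_{i}(x_{1}+x_{1}\partial_{1}\theta ,\cdots ,x_{n}+x_{n}\partial_{n}\theta ). \tag{2.2}
\]
The result is a series $\theta =\sum_{J}\theta_{J}\prod_{j\in J}\varepsilon_{j}$ over the nonempty finite sets $J\subset \I$, with $\theta_{J}\in R$. Let $K_{n}$ be the free $R$--module on symbols $\xi_{I}$, one for each finite set $I\subset \I$, with
\[
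\deg \xi_{I}=\sum_{i\in I}(i-1),\qquad d\xi_{I}=\sum_{\emptyset \neq J\subseteq I}\theta_{J}\,\xi_{I\setminus J}.
\]
Since $\theta^{2}=0$, this is a cochain complex. It is finite in each degree.$\square$

\head{Theorem A.} \textsl{For every $n$ there is an isomorphism of graded $S$--modules}
\[
S\otimes_{R}H^{\ast}(X_{n};\F_{2})\cong S\otimes_{R}H^{\ast}(K_{n}).
\]
\textsl{In particular, $H^{j}(X_{n};\F_{2})\cong H^{j}(K_{n})$ for all $j$.}

\head{Example 2.3.} Formula (2.2) gives $\theta_{\{i\}}=\omega_{i}$ and $\theta_{\{i,j\}}=\sum_{a}x_{a}\,\partial_{a}\omega_{i}\,\partial_{a}\omega_{j}$. So $K_{n}$ is a deformation of the Koszul complex of the Witt classes.$\square$

\bigskip

Let $W_{n}\subset H^{\ast}(X_{n};\F_{2})$ be the subring generated by the Stiefel--Whitney classes. A \textsl{triply even code} of length $n$ is a linear subspace $C\subset \F_{2}^{n}$ in which every vector has weight divisible by $8$. We regard $C$ as a group of diagonal matrices in $O(n)$.

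\head{Theorem B.} \textsl{i) For a triply even code $C$ the map $B_{C}\rightarrow B_{O(n)}$ lifts to $X_{n}$. An element of $W_{n}$ is nilpotent if and only if it vanishes on all these $B_{C}$.}

\textsl{ii) The minimal primes of $W_{n}$ correspond bijectively to the maximal triply even codes of length $n$, up to permutation of coordinates. The component belonging to $C$ has dimension $\dim C$.}

\textsl{iii) For every $n\geq 20$ the ring $W_{n}$ has components of different dimensions. Hence it is neither a domain nor Cohen--Macaulay.}

\head{Example 2.4.} By the classification of Betsumiya and Munemasa \cite{BM}, the ring $W_{48}$ has ten minimal primes. Seven components have dimension $13$, and the others have dimensions $9$, $14$ and $15$.$\square$

\bigskip

Below rank $20$ there is a closed formula. Put
\begin{align*}
P_{n}&=\F_{2}[w_{i}\mid i\in \{8,12,14,15,16\},\ i\leq n],\\
\mathcal{E}_{n}&=\{j\geq n\mid \alpha(j)\leq 2,\text{ and either }j\text{ is odd or }j<2n\}.
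\end{align*}

\head{Theorem C.} \textsl{The ring $H^{\ast}(X_{n};\F_{2})$ is a polynomial algebra if and only if $n\leq 19$. In that case}
\begin{align*}
H^{\ast}(X_{n};\F_{2})&=P_{n}\otimes \F_{2}[z_{j}\mid j\in \mathcal{E}_{n}],\qquad \deg z_{j}=j,\\
H^{\ast}(X_{n};\Z_{(2)})&=\Z_{(2)}[Q_{2},\cdots ,Q_{m}]\oplus \tau .
\end{align*}
\textsl{Here $\deg Q_{k}=4k$, except that $\deg Q_{m}=n$ for even $n$. The torsion ideal $\tau$ is carried isomorphically onto $\operatorname{Im}Sq^{1}$ by mod $2$ reduction.}

\bigskip

The next result concerns the whole tower. For $e\geq 1$ let $B_{e}$ be obtained from $B_{O}$ by killing its first $e+1$ nonzero homotopy groups, so that $B_{1}=B_{Spin}$, $B_{2}=B_{String}$ and $B_{3}=B_{Fivebrane}$. Let $B_{e}(n)$ be the homotopy pullback of $B_{e}\rightarrow B_{SO}\leftarrow B_{SO(n)}$; thus $B_{2}(n)=X_{n}$. Denote by $D_{e}(n)$ the lowest degree in which
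\[
H^{\ast}(B_{e};\F_{2})\rightarrow H^{\ast}(B_{e}(n);\F_{2}) \tag{2.3}
\]
is not onto, and put $r_{e}(h)=\sum_{j=0}^{e}\binom{h}{j}$.

\head{Theorem D.} \textsl{Let $h$ be the largest integer with $2r_{e}(h)\leq n+1$. Then}
\[
2^{h}\leq D_{e}(n)<(n+1)\,2^{h+3}.
\]
\textsl{In degrees $\leq D_{e}(n)$ the kernel of (2.3) is generated by the $w_{i}$ with $i>n$. For fixed $e$,}
\[
\log_{2}D_{e}(n)=(e!\,n/2)^{1/e}+O(\log n).
\]

Finally we turn to integral coefficients. Let $N_{k}$ be the $k^{th}$ Newton polynomial in the Pontryagin classes. For an odd prime $\ell$, let $k_{\ell}$ be $m$ minus the Witt index of the form $t_{1}^{2}+\cdots +t_{m}^{2}$ over $\F_{\ell}$. Define
\[
\mathcal{F}_{n}=H^{\ast}(B_{SO(n)};\Z[\tfrac12])[\sigma_{\ell ,j}]\big/\left\langle p_{1},\ \ell \sigma_{\ell ,j}-N_{(\ell^{j}+1)/2}\right\rangle ,
\]
where $\ell$ runs over the odd primes and $1\leq j<k_{\ell}$. Let $T_{\ell}$ be the image of the differential $\beta$ on the algebra
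\[
\Lambda (u_{j}\mid j\geq k_{\ell})\otimes \F_{\ell}[\beta u_{j}\mid j\geq k_{\ell}],\qquad \deg u_{j}=2\ell^{j}+1.
\]
It is a ring without unit. The following is the integral form of the calculation of Harada and Kono.

\head{Theorem E.} \textsl{For every $n$ there is a ring isomorphism}
\[
H^{\ast}(X_{n};\Z[\tfrac12])\cong \mathcal{F}_{n}\otimes \Big(\Z\oplus \bigoplus_{\ell}T_{\ell}\Big).
\]

\head{Theorem F.} \textsl{Let $h$ be the largest integer with $h(h+1)<n$. In degrees $<2^{h}$ the torsion of $H^{\ast}(X_{n};\Z)$ is annihilated by $2$. Every class in these degrees has the form $a+b\cup e_{n}$, where $a,b$ come from $B_{String}$ and $e_{n}$ is the Euler class.}

\bigskip

Section \S 3 collects the properties of the Witt classes. Theorems A, B, C and D are proved in \S \S 4--7, in that order, and Theorems E and F in \S 8. Section \S 9 draws consequences for string bundles.

\section{The Witt classes $\omega_{i}$}

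In \S \S 3--7 the coefficients are $\F_{2}$ unless shown otherwise, and $\K$ is an algebraic closure of $\F_{2}$. The \textsl{predecessors} of $\omega_{i}$ are the classes $\omega_{i/2},\omega_{i/4},\cdots$ with integral index.

\head{Lemma 3.1.} \textsl{i) $\omega_{i}\equiv w_{i}$ modulo decomposables in $H^{\ast}(B_{O})$.}

\textsl{ii) $\omega_{i}$ is primitive modulo its predecessors.}

\textsl{iii) $\partial_{a}\omega_{i}\equiv x_{a}^{i-1}$ modulo its predecessors.}

\textsl{iv) $\omega_{2i}(y_{1},y_{1},\cdots ,y_{m},y_{m})=\omega_{i}(y_{1},\cdots ,y_{m})^{2}$.}

\head{Proof.} Let $i=2^{v}k$ with $k$ odd. Over $\Z$ and modulo decomposables, $s_{i}$ equals both $2^{v}\omega_{i}$ and $\pm i$ times the $i^{th}$ elementary symmetric function. This gives i). The coproduct is given by addition of Witt vectors, whence ii). Differentiating (2.1) over $\Z$ and dividing by $2^{v}$ gives
\[
k\,x_{a}^{i-1}=\sum_{j=0}^{v}\omega_{2^{j}k}^{2^{v-j}-1}\,\partial_{a}\omega_{2^{j}k},
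\]
whence iii). Finally iv) is the formula $2(c_{0},c_{1},\cdots )=(0,c_{0}^{2},c_{1}^{2},\cdots )$ for Witt vectors in characteristic $2$.$\square$

\bigskip

Let $M_{e}$ be the image of $H^{\ast}(B_{O})$ in $H^{\ast}(B_{e})$, a Hopf subalgebra. We use the following theorem of Stong \cite{St} (see also \cite{Ko}): \textsl{$M_{e}$ is a polynomial algebra with one generator in each positive degree $i\notin \I_{e}$, and $M_{e}=H^{\ast}(B_{e})$ for $e\leq 2$.}

\head{Lemma 3.2.} $M_{e}=H^{\ast}(B_{O})/\left\langle \omega_{i}\mid i\in \I_{e}\right\rangle$.

\head{Proof.} A decomposable primitive element of $M_{e}$ is a square \cite{MM}. Its square root is again primitive, because $M_{e}\otimes M_{e}$ is reduced. Hence a nonzero primitive of degree $i$ gives an indecomposable of degree $i/2^{v}$ for some $v$, which is impossible for $i\in \I_{e}$. By ii) of Lemma 3.1 and induction, $\omega_{i}$ vanishes in $M_{e}$ for all $i\in \I_{e}$. By i) of Lemma 3.1 the two sides have the same Poincar\'{e} series.$\square$

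\bigskip

Let $U_{s}$ be the $s^{th}$ Koszul homology of the sequence $(\omega_{i})_{i\in \I_{e}}$ on $R$. Since $\omega_{1}=w_{1}$, it is also the Koszul homology of $(\omega_{i})_{i\in \I_{e},i>1}$ on $H^{\ast}(B_{SO(n)})$. The algebra $H^{\ast}(B_{e})$ is free over $M_{e}$ \cite{MM}. So by Lemma 3.2 the Eilenberg--Moore spectral sequence of the pullback defining $B_{e}(n)$ is
\[
E_{2}^{-s,\ast}=H^{\ast}(B_{e})\otimes_{M_{e}}U_{s}\Longrightarrow H^{\ast}(B_{e}(n)). \tag{3.1}
\]
It is multiplicative, and the columns $s=0,1$ consist of permanent cycles. The image of (2.3) is $E_{\infty}^{0,\ast}$.

\head{Lemma 3.3.} \textsl{Let $I$ be a set of $r$ positive integers such that $2i\in I$ implies $i\in I$. If $2r\leq n+1$, then $(\omega_{i})_{i\in I}$ is a regular sequence in $S$ and in $R$. This holds for any number $n\geq 1$ of variables.}

\head{Proof.} Let $Z\subset \K^{n}$ be the zero set. By iii) of Lemma 3.1 the Jacobian matrix at a point of $Z$ is $(x_{a}^{i-1})$. Where it has rank $r$, the set $Z$ has dimension $n-r$. At any other point of $Z$, all the coordinates are roots of one nonzero polynomial $\sum_{i\in I}c_{i}T^{i-1}$. For each $[c]\in \mathbb{P}^{r-1}$ there are finitely many such points, so together they have dimension at most $r-1\leq n-r$. Thus $\dim Z=n-r$, and the sequence is regular in $S$. It is regular in $R$ because $S$ is free over $R$.$\square$

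\section{The proof of Theorem A}

The idea of deforming a Koszul resolution by cup--one products is due to Gugenheim and May \cite{GM}. We use the brace operations of Baues \cite{Ba} and Gerstenhaber--Voronov \cite{GV}, which can be evaluated exactly on the diagonal subgroup.

On normalized mod $2$ cochains there are natural multilinear operations $u\{v_{1},\cdots ,v_{r}\}$ of degree $-r$, with $u\{\}=u$. For a cocycle $u$ and $r\geq 1$ they satisfy
\begin{align*}
d(u\{v_{1},\cdots ,v_{r}\})={}&\sum_{s}u\{\cdots ,dv_{s},\cdots \}+\sum_{s}u\{\cdots ,v_{s}v_{s+1},\cdots \}\\
&+v_{1}\cdot u\{v_{2},\cdots ,v_{r}\}+u\{v_{1},\cdots ,v_{r-1}\}\cdot v_{r}. \tag{4.1}
\end{align*}
For group cochains of positive degree, the value of $u\{v_{1},\cdots ,v_{r}\}$ on $(g_{1},\cdots ,g_{q})$ is a sum over the choices of $r$ disjoint blocks of consecutive entries, numbered from left to right. The term for such a choice is the product of the values of $v_{s}$ on the $s^{th}$ block, times the value of $u$ on the sequence in which each block is replaced by its product.

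Let $Y$ be a simplicial set with cocycles $c_{i}\in C^{i}(Y)$, $i\in \I$. Starting from $t=0$, make in increasing order of $i$ the replacements
\[
t\longmapsto t+\varepsilon_{i}\widehat{c}_{i},\qquad \widehat{c}_{i}=\sum_{r\geq 0}c_{i}\{\underbrace{t,\cdots ,t}_{r}\}. \tag{4.2}
\]
The sum is finite because the $\varepsilon_{j}$ have square zero. If $dt=t\cdot t$, then the contributions of the two sums in (4.1) to $d\widehat{c}_{i}$ cancel, so $d\widehat{c}_{i}=t\widehat{c}_{i}+\widehat{c}_{i}t$. Hence (4.2) preserves the equation $dt=t\cdot t$. Write the final series as $t=\sum_{J}t_{J}\prod_{j\in J}\varepsilon_{j}$. Then
\[
L(Y,c)=\bigoplus_{I}C^{\ast}(Y)\xi_{I},\qquad d(a\xi_{I})=(da)\xi_{I}+\sum_{\emptyset \neq J\subseteq I}a\,t_{J}\,\xi_{I\setminus J},
\]
is a semifree differential $C^{\ast}(Y)$--module, natural in $(Y,c)$.

Filter it by the cardinality of $I$. Since $t_{\{i\}}=c_{i}$, the $E_{1}$--term is the Koszul complex of the classes $[c_{i}]$ on $H^{\ast}(Y)$. Cohomologous cocycles are the two ends of a cocycle on $Y\times \Delta^{1}$. By this filtration and naturality, the $H^{\ast}(Y)$--module $H^{\ast}L(Y,c)$ therefore depends only on the classes $[c_{i}]$.

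Let $V=\F_{2}^{n}\subset O(n)$ be the diagonal subgroup, and let $X_{V}$ be the homotopy pullback of $B_{String}\rightarrow B_{O}\leftarrow B_{V}$.

\head{Lemma 4.1.} \textsl{If $c_{i}\in C^{i}(B_{V})$ represents $\omega_{i}$ for all $i\in \I$, then $H^{\ast}(X_{V})\cong H^{\ast}L(B_{V},c)$ as $S$--modules.}

\head{Proof.} Model $B_{String}\rightarrow B_{O}$ by an inclusion of simplicial sets. By Lemma 3.2 we can represent the $\omega_{i}$, $i\in \I$, by cocycles $c_{i}^{\prime}$ on $B_{O}$ that vanish on $B_{String}$. By naturality the corresponding $t_{J}$ vanish there too. So restriction on the summand $I=\emptyset$, and zero on the other summands, defines a map of differential modules
\[
L(B_{O},c^{\prime})\rightarrow C^{\ast}(B_{String}).
\]
It is a quasi--isomorphism, since the $\omega_{i}$, $i\in \I$, form a regular sequence in $H^{\ast}(B_{O})$ with quotient $H^{\ast}(B_{String})$. Hence $L(B_{V},c^{\prime}|_{B_{V}})$ computes
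\[
\operatorname{Tor}_{C^{\ast}(B_{O})}(C^{\ast}(B_{V}),C^{\ast}(B_{String})).
\]
This is $H^{\ast}(X_{V})$ by the Eilenberg--Moore theorem, which applies because $\pi_{1}B_{O}=\Z/2$ acts nilpotently on any $\F_{2}$--vector space \cite{Dw}. Finally we may replace $c^{\prime}|_{B_{V}}$ by $c$.$\square$

\head{Proof of Theorem A.} Let $b_{1},\cdots ,b_{n}$ be the standard basis of $V$. Define $\varphi :C^{\ast}(B_{V})\rightarrow S$ on $q$--cochains by
\[
\varphi (v)=\sum_{a_{1},\cdots ,a_{q}}v(b_{a_{1}},\cdots ,b_{a_{q}})\,x_{a_{1}}\cdots x_{a_{q}}.
\]
It is multiplicative. For a $1$--cochain $v$, the function $dv$ is symmetric and vanishes on the diagonal, so $\varphi (dv)=0$. As $1$--cochains generate $C^{\ast}(B_{V})$, we get $\varphi d=0$. The $a^{th}$ coordinate function $\chi_{a}$ is a $1$--cocycle with $\varphi (\chi_{a})=x_{a}$. Thus $\varphi$ is a quasi--isomorphism of algebras.

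Choose $c_{i}$ to be a sum of cup products of the $\chi_{a}$ representing $\omega_{i}$. The description of the braces on group cochains gives
\begin{gather*}
\sum_{r\geq 0}(\chi_{a_{1}}\cdots \chi_{a_{i}})\{t,\cdots ,t\}=(\chi_{a_{1}}+\chi_{a_{1}}\{t\})\cdots (\chi_{a_{i}}+\chi_{a_{i}}\{t\}),\\
\chi_{a}\{v\}(g_{1},\cdots ,g_{q})=\big(\chi_{a}(g_{1})+\cdots +\chi_{a}(g_{q})\big)\,v(g_{1},\cdots ,g_{q}).
\end{gather*}
The second formula shows that $\varphi (\chi_{a}\{v\})=x_{a}\partial_{a}\varphi (v)$. By the first, $\varphi$ then carries the recursion (4.2) to (2.2). Therefore $\varphi (t_{J})=\theta_{J}$, and $\varphi$ induces a quasi--isomorphism $L(B_{V},c)\rightarrow S\otimes_{R}K_{n}$.

By Lemma 4.1 and the freeness of $S$ over $R$, we obtain $H^{\ast}(X_{V})\cong S\otimes_{R}H^{\ast}(K_{n})$. On the other hand $X_{V}\rightarrow X_{n}$ is pulled back from $B_{V}\rightarrow B_{O(n)}$, so $H^{\ast}(X_{V})\cong S\otimes_{R}H^{\ast}(X_{n})$ by the Leray--Hirsch theorem. The last assertion follows by comparing Poincar\'{e} series.$\square$

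\section{The Stiefel--Whitney subring $W_{n}$}

The first lemma deduces the vanishing of Stiefel--Whitney classes from congruences on a character; compare \cite[\S 4]{BGS}.

\head{Lemma 5.1.} \textsl{If $C$ is triply even, then $B_{C}\rightarrow B_{O(n)}$ lifts to $X_{n}$.}

\head{Proof.} Let $\rho$ be the given representation of $C$, and let $\lambda_{1},\cdots ,\lambda_{d}$ be a basis of the group of real characters of $C$. In $RO(C)$ write
\[
\rho -n=\sum_{T\neq \emptyset}a_{T}\prod_{i\in T}(1-\lambda_{i}),\qquad a_{T}\in \Z.
\]
The character of $\rho -n$ at $c\in C$ is $-2$ times the weight of $c$, so it lies in $16\Z$. It also equals $\sum 2^{|T|}a_{T}$, summed over the nonempty $T\subseteq \{i\mid \lambda_{i}(c)=-1\}$. By M\"{o}bius inversion $16$ divides each $2^{|T|}a_{T}$. Since $2(1-\lambda )=(1-\lambda )^{2}$, the element $\rho -n$ is an integral combination of products of $k\geq 4$ factors $1-\lambda_{i}$.

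Such a product is pulled back from the $k$--fold smash power of $\mathbb{R}P^{\infty}$. Hence its classes $w_{1},w_{2},w_{3}$ vanish, and so does $w_{4}$ if $k>4$. For $k=4$ the class $w_{4}$ on the smash power is detected on the diagonal, where the bundle is $8(1-\lambda )$. So it vanishes as well. Thus $\rho$ is spin with $w_{4}(\rho )=0$. The class $\frac12p_{1}(\rho )$ reduces to $w_{4}(\rho )$, and $H^{4}(B_{C};\Z)$ injects into $H^{4}(B_{C};\F_{2})$. Therefore $\frac12p_{1}(\rho )=0$.$\square$

\bigskip

Let $d(b)$ be the number of elements of $\{8,12,14,15,16\}$ that are at most $b$. Then
\[
\text{there is a triply even code of length }b\text{ and dimension }d(b). \tag{5.1}
\]
Indeed, for $1\leq k\leq 4$ take the simplex code of dimension $k$ with each coordinate repeated $2^{4-k}$ times. These codes have lengths $8,12,14,15$, and all their nonzero weights are $8$. In length $16$ take the code $RM(1,4)$ of affine functions on $\F_{2}^{4}$, of dimension $5$. For other lengths add zero coordinates.

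\head{Proof of Theorem B.} Let $J\subset R$ be generated by the $\omega_{i}$, $i\in \I$. By Lemma 3.2 it vanishes in $W_{n}$ and is stable under the Steenrod squares. By a theorem of Serre \cite{Se}, the zero set in $\K^{n}$ of a homogeneous Steenrod--stable ideal of $S$ is a union of subspaces $C\otimes \K$ with $C\subset \F_{2}^{n}$. At a vector of $\F_{2}^{n}$ of weight $\nu$, the triple $(\omega_{1},\omega_{2},\omega_{4})$ is the Witt vector of $\nu \in \Z/8$. So the subspaces $C$ occurring for $JS$ are triply even.

By the Nullstellensatz, an element of $R$ vanishing on all triply even codes has a power in $JS\cap R=J$. Conversely, by Lemma 5.1 the restriction $R\rightarrow H^{\ast}(B_{C})$ factors through $W_{n}$, and its target is a domain. This proves i).

The kernel of this restriction is a prime ideal, whose variety is the image of $C\otimes \K$ in $\K^{n}/\Sigma_{n}$. It has dimension $\dim C$. It lies in the variety of $C^{\prime}$ exactly when a permutation carries $C$ into $C^{\prime}$. This proves ii).

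For iii) write $n=16a+b$ with $a\geq 1$ and $4\leq b\leq 19$. Direct sums of the codes (5.1) give a triply even code of dimension $5a+d(b)$. We construct a maximal one of smaller dimension.

Choose $k=[n/4]$ disjoint sets of four coordinates, called tetrads. Let $C_{0}$ consist of the unions of an even number of tetrads, so $\dim C_{0}=k-1$. Let $C\supseteq C_{0}$ be a maximal triply even code. Two words of $C$ meet in a multiple of $4$ positions. Hence, if $c\in C$ meets the tetrads in $n_{1},\cdots ,n_{k}$ positions, then $n_{i}+n_{j}\equiv 0\bmod 4$ for $i\neq j$. Either all $n_{i}$ lie in $\{0,4\}$, or all equal $2$. In the first case $c\in C_{0}$, since at most three coordinates lie outside the tetrads. In the second case $c$ has $\nu \leq 3$ positions outside the tetrads, with $2k+\nu \equiv 0\bmod 8$. Consequently:

\begin{quote}
if $k\equiv 1,2\bmod 4$, then $C=C_{0}$;

if $k\equiv 3\bmod 4$, then $\nu =2$, and $C/C_{0}$ embeds in the space of even words on the $n-4k$ outside coordinates;

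if $k\equiv 0\bmod 4$, then $C/C_{0}$ embeds in the $2$--dimensional space of even words on one tetrad modulo that tetrad.
\end{quote}

\noindent In each case $\dim C\leq 4a+d(b)<5a+d(b)$.$\square$

\section{The cohomology $H^{\ast}(B_{String(n)})$ for $n\leq 19$}

Write $H_{\beta}$ for homology with respect to the Bockstein, which at the prime $2$ is $Sq^{1}$. A summand $\Z/2^{r}$, $r\geq 2$, of $H^{j}(X;\Z)$ contributes to $H_{\beta}(X)$ in both degrees $j-1$ and $j$. Thus, where $H_{\beta}(X)$ is concentrated in even degrees, the $2$--torsion maps isomorphically onto $\operatorname{Im}Sq^{1}$, and $H_{\beta}(X)$ is the reduction of the free part. The same holds at odd primes.

\head{Proof of Theorem C.} For $n\geq 20$ the ring $H^{\ast}(X_{n})$ has zero divisors by Theorem B. Assume $n\leq 19$.

By i) of Lemma 3.1 the $\omega_{i}$ with $i\in \I$, $i\leq n$, are part of a system of polynomial generators of $R$, with quotient $P_{n}$. The surjection $P_{n}\rightarrow W_{n}$ is an isomorphism, because $W_{n}$ has dimension at least $d(n)=\dim P_{n}$ by (5.1) and Theorem B. Hence each $\omega_{i}$ with $i\in \I$, $i>n$, is an $R$--linear combination of those with $i\leq n$. It follows that in (3.1)
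\[
E_{2}=P_{n}\otimes \Lambda (z_{j}\mid j\geq n,\ \alpha (j)\leq 2).
\]
Here $z_{j}$ lies in the column $s=1$. It is the Koszul generator belonging to $\omega_{j+1}$, corrected by terms with coefficients of positive degree. So (3.1) collapses. Choosing representatives $z_{j}\in H^{j}(X_{n})$, we see that $H^{\ast}(X_{n})$ is free over $P_{n}$ on the square--free monomials in the $z_{j}$.

Let $a_{j}\in H^{j}(SO)$ be the cohomology suspension of $w_{j+1}$. The square--free monomials in the $a_{j}$ form a basis of $H^{\ast}(SO)$, and $a_{j}^{2}=a_{2j}$, $Sq^{1}a_{j}=j\,a_{j+1}$. The base points of $B_{String}$ and $B_{SO(n)}$ give a map of pullbacks $\iota :SO=\Omega B_{SO}\rightarrow X_{n}$. By the naturality of (3.1), $\iota^{\ast}z_{j}$ is the suspension of $\omega_{j+1}$, which is $a_{j}$. Thus $\iota^{\ast}$ induces an isomorphism
\[
H^{\ast}(X_{n})\otimes_{P_{n}}\F_{2}\cong G_{n}:=\F_{2}[a_{j}\mid j\in \mathcal{E}_{n}].
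\]
The map $P_{n}[z_{j}\mid j\in \mathcal{E}_{n}]\rightarrow H^{\ast}(X_{n})$ of free $P_{n}$--modules is therefore an isomorphism.

It remains to compute $H_{\beta}(X_{n})$. On the generators of $P_{n}$ the operation $Sq^{1}$ vanishes, except that $Sq^{1}w_{14}=w_{15}$ when $n\geq 15$. So $H_{\beta}(P_{n})$ is polynomial on classes of even degree.

Let $G^{\prime}\subset G_{n}$ be the polynomial ring on the even generators and the squares of the odd ones. For odd $j\in \mathcal{E}_{n}$, the class $a_{j+1}$ is the square of an odd generator if $(j+1)/2\geq n$, and is an even generator otherwise. So $(G_{n},Sq^{1})$ is the Koszul complex of a set of distinct variables of $G^{\prime}$. Hence $H_{\beta}(G_{n})$ is also polynomial on classes of even degree.

Filter $H^{\ast}(X_{n})$ by the ideals generated by the elements of $P_{n}$ of degree $\geq s$. In the resulting spectral sequence for $Sq^{1}$ we have $E_{1}=P_{n}\otimes H_{\beta}(G_{n})$. Since $P_{n}$ vanishes in degree one, $E_{2}=H_{\beta}(P_{n})\otimes H_{\beta}(G_{n})$. This is even, so $H_{\beta}(X_{n})$ is polynomial on classes of even degree.

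The assertion about $\tau$ follows, and lifts of these generators freely generate a subring of $H^{\ast}(X_{n};\Z_{(2)})$ complementary to $\tau$. Their degrees are read from $H^{\ast}(X_{n};\mathbb{Q})=H^{\ast}(B_{SO(n)};\mathbb{Q})/\left\langle p_{1}\right\rangle$.$\square$

\head{Remark 6.1.} For $n\leq 9$ the mod $2$ formula also follows directly from the fact that $H^{\ast}(B_{Spin(n)})$ is polynomial. The ring $P_{15}$ is the Dickson algebra of rank $4$. Its description as the common quotient of $H^{\ast}(B_{String})$ and $H^{\ast}(B_{O(15)})$ is due to Pengelley and Williams \cite{PW}.$\square$

\head{Example 6.2.} Let $n=20$. Dividing $R$ by the $\omega_{i}$ with $i\in \I$, $i\leq 20$, leaves $P=P_{19}[w_{20}]$. In $P$ the classes $w_{i}$, $i\in \I$, vanish for degree reasons. The code $RM(1,4)$ and the code $C_{0}$ of \S 5 give the primes $\left\langle w_{20}\right\rangle$ and $\left\langle w_{14},w_{15}\right\rangle$. So all remaining $\omega_{i}$, $i\in \I$, lie in $\left\langle w_{14}w_{20},w_{15}w_{20}\right\rangle$.

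By the Girard--Waring formula these two monomials have the odd coefficients $\pm 17$ and $\pm 35$ in $\omega_{34}$ and $\omega_{35}$. Hence $\omega_{34}=w_{14}w_{20}$ and $\omega_{35}=w_{15}w_{20}$ in $P$. Again $E_{2}$ is generated by the columns $s\leq 1$, and additively
\[
H^{\ast}(X_{20})\cong \Big(\frac{P}{\left\langle w_{14}w_{20},w_{15}w_{20}\right\rangle}\oplus \frac{P}{\left\langle w_{20}\right\rangle}\cdot u\Big)\otimes \Lambda (z_{j}),
\]
where $\deg u=48$, and $j\geq 20$, $\alpha (j)\leq 2$, $j\neq 33,34$.$\square$

\section{The first unstable class}

We need a degree bound of a kind familiar in the theory of linkage.

\head{Lemma 7.1.} \textsl{Let $A=\K[x_{1},\cdots ,x_{n}]/\left\langle f_{1},\cdots ,f_{r}\right\rangle$ be a graded complete intersection with $\deg x_{a}=1$, and put $\sigma =\sum (\deg f_{i}-1)$. Every homogeneous zero divisor $f\in A$ annihilates a nonzero element of degree $\sigma$.}

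\head{Proof.} The element $f$ lies in a minimal prime $\mathfrak{p}$. Take $\dim A$ general linear forms, generating a polynomial ring $B$. Then $A$ is finite and free over $B$, and $A/\mathfrak{p}$ is generically separable over $B$. The trace gives a nonzero $B$--linear map $A\rightarrow A/\mathfrak{p}\rightarrow B$ of degree $0$, annihilated by $f$. But $\operatorname{Hom}_{B}(A,B)$ is a free $A$--module on one generator of degree $-\sigma$.$\square$

\head{Proof of Theorem D.} Let $t_{s}$ be the lowest internal degree of $U_{s}$, with $t_{s}=\infty$ if $U_{s}=0$. We first estimate $t_{1}$.

The set $\I_{e}$ has $r_{e}(h)$ elements $i\leq 2^{h}$. By Lemma 3.3 the corresponding $\omega_{i}$ form a regular sequence. In internal degrees $\leq 2^{h}$ the Koszul complex involves no other $\omega_{i}$. Hence $t_{1}\geq 2^{h}+1$.

The set $\I_{e}$ has $r_{e}(h+1)>(n+1)/2$ odd elements $i\leq 2^{h+2}$. The corresponding $\omega_{i}$ lie in the ideal generated by the odd Stiefel--Whitney classes, which has height at most $(n+1)/2$. So they do not form a regular sequence. Therefore there is a first $l\in \I_{e}$ such that $\omega_{l}$ is a zero divisor modulo the $\omega_{i}$ with $i\in \I_{e}$, $i<l$, and $l\leq 2^{h+2}$.

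Extension of scalars from $R$ to $\K\otimes S$ does not change the lowest degree of a graded module. So by Lemma 7.1 the first Koszul homology of $(\omega_{i})_{i\in \I_{e},i\leq l}$ is nonzero in some degree at most $1+\sum_{i\in \I_{e},i\leq l}(i-1)$. When an element $f$ of positive degree is added to a sequence, $H_{1}/fH_{1}$ injects into the new first Koszul homology. Thus the lowest degree cannot increase, and
\[
t_{1}-1<r_{e}(h+2)\,2^{h+2}\leq 4r_{e}(h)\,2^{h+2}\leq (n+1)\,2^{h+3}.
\]

Next, $U_{s}$ is $\operatorname{Tor}_{s}(H^{\ast}(B_{SO(n)}),\F_{2})$ over a polynomial ring whose generators have degree at least $2$. A minimal free resolution shows that $t_{s+1}\geq t_{s}+2$. So for $s\geq 1$ the column $s$ of (3.1) begins in total degree at least $t_{1}+s-2$. Nonzero differentials start in columns $s\geq 2$, hence end in total degrees above $t_{1}$.

It follows that $E_{2}=E_{\infty}$ in total degrees $\leq t_{1}-1$. Below degree $t_{1}-1$ there is only the column $E_{2}^{0,\ast}=H^{\ast}(B_{e})/\left\langle w_{i}\mid i>n\right\rangle$, while in degree $t_{1}-1$ the column $s=1$ is nonzero. This shows that $D_{e}(n)=t_{1}-1$, and identifies the kernel of (2.3). Finally $h=(e!\,n/2)^{1/e}+O(1)$, because $r_{e}(h)$ is a polynomial in $h$ with leading term $h^{e}/e!$.$\square$

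\section{The integral cohomology of $B_{String(n)}$}

\textbf{8.1. Odd primes.} The mod $\ell$ cohomology is due to Harada and Kono \cite{HK1,HK2}. To follow the Bocksteins we rederive it, using Quillen's Frobenius argument \cite{Q}. Fix an odd prime $\ell$ and put $k=k_{\ell}$. On the maximal torus $N_{(\ell^{j}+1)/2}$ restricts to $f_{j}=\sum_{a=1}^{m}t_{a}^{\ell^{j}+1}$.

\head{Lemma 8.1.} \textsl{In $\overline{\F}_{\ell}[t_{1},\cdots ,t_{m}]$ the sequence $f_{0},\cdots ,f_{k-1}$ is regular, and the ideal $I$ that it generates contains every $f_{j}$.}

\head{Proof.} Let $b$ be the standard bilinear form and $F$ the Frobenius map, so that $f_{j}(t)=b(t,F^{j}t)$. Write $m=2d+a$, where $d$ is the Witt index over $\F_{\ell}$. Then $a\leq 2$ and $k=d+a$.

If $t$ is a zero of $I$, then $t,Ft,\cdots ,F^{k-1}t$ span a totally isotropic subspace $U$. If these vectors are dependent, then $FU=U$. Otherwise $a=0$ and $U$ is Lagrangian. In that case $U$ and $FU$ belong to the same family, since they meet a rational Lagrangian in equal dimensions. As $U\cap FU$ has codimension at most one in $U$, again $FU=U$. So the zero set of $I$ is the union of the rational totally isotropic subspaces of dimension $d$. It has codimension $k$. Hence the sequence is regular and $I$ has no embedded primes.

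It now suffices to prove $f_{j}\in I$ after localizing at the prime $\mathfrak{p}$ of one such subspace. A Witt decomposition gives rational coordinates $(u,v,y)$ with $\mathfrak{p}=\left\langle v,y\right\rangle$ and
\[
f_{j}=\sum_{i=1}^{d}(u_{i}^{\ell^{j}}v_{i}+u_{i}v_{i}^{\ell^{j}})+g_{j}(y),
\]
where $g_{j}(y)=b(y,F^{j}y)$ on the anisotropic part, of dimension $a$. Put $\mathfrak{a}=\left\langle v_{1},\cdots ,v_{d},g_{0},\cdots ,g_{a-1}\right\rangle$.

We have $g_{j}\in \mathfrak{pa}$ for $j\geq a$. This is clear for $a\leq 1$. For $a=2$ the preceding argument shows that $g_{0},g_{1}$ is a regular sequence of degrees $2$ and $\ell +1$, so its ideal contains all forms in $y$ of degree above $\ell +1$. In particular every $f_{j}$ lies in $\mathfrak{a}$.

The Moore determinant $\det (u_{i}^{\ell^{j}})$, $a\leq j<k$, is a unit at $\mathfrak{p}$. So modulo $\mathfrak{pa}$ the elements $f_{a},\cdots ,f_{k-1}$ generate the $v_{i}$, and then $f_{0},\cdots ,f_{a-1}$ give $g_{0},\cdots ,g_{a-1}$. By Nakayama's lemma $I_{\mathfrak{p}}=\mathfrak{a}_{\mathfrak{p}}$.$\square$

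\head{Proof of Theorem E.} Lemma 8.1 holds also in $H=H^{\ast}(B_{Spin(n)};\F_{\ell})$, over which $\overline{\F}_{\ell}[t_{1},\cdots ,t_{m}]$ is free. The fiber $K(\Z,3)$ of $\pi :X_{n}\rightarrow B_{Spin(n)}$ has cohomology
\[
\Lambda (u_{0},u_{1},\cdots )\otimes \F_{\ell}[\beta u_{1},\beta u_{2},\cdots ],\qquad u_{j+1}=\mathcal{P}^{\ell^{j}}u_{j}.
\]
We have $\mathcal{P}^{1}f_{0}=2f_{1}$ and $\mathcal{P}^{\ell^{j}}f_{j}=f_{j+1}$ for $j\geq 1$. So, after rescaling, $u_{j}$ transgresses to $f_{j}$, and $\beta u_{j}$ to zero. By Lemma 8.1 the Serre spectral sequence ends with a free graded commutative algebra over $H/I$. Hence
\[
H^{\ast}(X_{n};\F_{\ell})=H/I\otimes \F_{\ell}[y_{1},\cdots ,y_{k-1}]\otimes \bigotimes_{j\geq k}\big(\Lambda (u_{j})\otimes \F_{\ell}[\beta u_{j}]\big), \tag{8.1}
\]
where $y_{j}$ and $u_{j}$ are any classes restricting on the fiber to $\pm \beta u_{j}$ and $u_{j}$.

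For $1\leq j<k$ take an integral cocycle $c$ representing $N_{(\ell^{j}+1)/2}$. By transgression there is an integral cochain $g$ on $X_{n}$, representing $u_{j}$ modulo $\ell$ on the fiber, with $\pi^{\ast}c-dg=\ell s$ for some cochain $s$. Then $s$ is a cocycle. Its class $\sigma_{\ell ,j}$ satisfies $\ell \sigma_{\ell ,j}=N_{(\ell^{j}+1)/2}$, and its reduction restricts to $-\beta u_{j}$. We take this reduction as $y_{j}$.

By (8.1) the Bockstein homology is $H/I\otimes \F_{\ell}[y_{1},\cdots ,y_{k-1}]=\mathcal{F}_{n}/\ell$, which is even. So the $\ell$--torsion maps isomorphically onto $\operatorname{Im}\beta =\mathcal{F}_{n}\otimes T_{\ell}$. Moreover, the map from $\mathcal{F}_{n}$ to the cohomology modulo torsion is an isomorphism modulo $\ell$. Both sides have finite type and the target is free, so it is an isomorphism after localizing at $\ell$. This holds for every odd $\ell$. Products with a torsion class are detected modulo the odd primes, so the resulting isomorphism is multiplicative.$\square$

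\bigskip

\textbf{8.2. The prime 2.} Let $A$ be a commutative differential graded $\F_{2}$--algebra, and let $f\in A$ be a cycle that is not a zero divisor. The long exact sequence of multiplication by $f$ gives two rules:

\begin{quote}
a) if $f=dg$, then $H(A/f)$ is free over $H(A)$ on $1$ and $g$;

b) if $f$ is not a zero divisor on $H(A)$, then $H(A/f)=H(A)/f$.
\end{quote}

Fix $h\geq 3$. For $N>h(h+1)$, that is for $2r_{2}(h)\leq N+1$, put
\[
A_{N}=\F_{2}[w_{2},\cdots ,w_{N}]/\left\langle \omega_{i}\mid i\in \I,\ 1<i<2^{h}\right\rangle .
\]
This is a complete intersection by Lemma 3.3. Since $2^{h}\notin \I$, Lemma 3.2 shows that $Sq^{1}$ acts on it.

\head{Lemma 8.2.} \textsl{$H_{\beta}(A_{N})$ is concentrated in even degrees.}

\head{Proof.} If $i\in \I$ is even, then $i+1\in \I$. By Lemmas 3.1 and 3.2, $Sq^{1}\omega_{i}$ equals $\omega_{i+1}$ modulo the $\omega_{j}$ with $j\in \I$, $j\leq i$. So we may replace the generator $\omega_{i+1}$ by $Sq^{1}\omega_{i}$. The generators form a regular sequence in any order.

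We first divide by the pairs $(Sq^{1}\omega_{i},\omega_{i})$ with $i$ even. By a) and b), each pair divides the homology by $\omega_{i}^{2}$, provided that these squares form a regular sequence on $H_{\beta}(B_{SO(N)})$.

To check this put $\mu =[N/2]$. The ring $H_{\beta}(B_{SO(N)})$ is polynomial on $w_{2}^{2},\cdots ,w_{2\mu}^{2}$, with $w_{2\mu}$ in place of its square if $N$ is even. The substitution $x=(y_{1},y_{1},\cdots ,y_{\mu},y_{\mu})$, with a final zero for odd $N$, makes $\F_{2}[y_{1},\cdots ,y_{\mu}]$ a free module over it. By iv) of Lemma 3.1 our squares become the $h$ elements $\omega_{j}(y)^{4}$ with $j\in \I_{1}$, $j\leq 2^{h-1}$. They are regular by Lemma 3.3, because $\mu \geq h(h+1)/2\geq 2h$.

The homology is now even, and the remaining generators have odd degree. Divide by them in increasing order. At each step $Sq^{1}\omega_{i}$ is a combination of generators already divided out, since there are no nonzero elements of degree one. So $\omega_{i}$ is a cycle of odd degree, hence a boundary. By a) the homology stays even.$\square$

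\head{Proof of Theorem F.} As $X_{n}$ is $3$--connected we may assume $h\geq 3$. Let $N\geq n$. By Theorem D the map $A_{N}\rightarrow H^{\ast}(X_{N};\F_{2})$ is bijective in degrees $<2^{h}$ and injective in degree $2^{h}$. So $H_{\beta}(X_{N})=H_{\beta}(A_{N})$ in degrees $<2^{h}$. By Lemma 8.2, in these degrees the $2$--torsion has exponent $2$, and $H_{\beta}(X_{N})$ consists of reductions of integral classes.

The class $w_{N+1}$ is not a zero divisor on $A_{N+1}$, because the quotient $A_{N}$ has smaller dimension. If $N$ is odd, the long exact sequence and Lemma 8.2 show that $H_{\beta}(A_{N+1})\rightarrow H_{\beta}(A_{N})$ is onto. If $N$ is even, then $w_{N+1}=Sq^{1}w_{N}$, and by a) the elements $1$ and $w_{N}$ generate $H_{\beta}(A_{N})$ over $H_{\beta}(A_{N+1})$. The class $w_{N}$ maps to zero in $A_{N-1}$.

Descend from some $N>2^{h}$, where all classes in our range come from $B_{String}$. We find that the classes $a+b\cup e_{n}$ map onto $H_{\beta}(X_{n})$ in degrees $<2^{h}$. They also include the $2$--torsion, which consists of Bocksteins of stable mod $2$ classes. By Nakayama's lemma the theorem holds after localizing at $2$.

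For odd $\ell$ we have $k_{\ell}\geq m/2\geq h$. So by Theorem E there is no $\ell$--torsion in degrees $<2^{h}$. In these degrees each $\sigma_{\ell ,j}$ is therefore determined by its defining relation, and is the restriction of the corresponding class on $X_{N}$. The remaining generators of $\mathcal{F}_{n}$ are Pontryagin classes and $e_{n}$, with $e_{n}^{2}=p_{m}$ for even $n$. So the theorem also holds after inverting $2$.$\square$

\section{The String characteristic classes}

A string bundle $\xi$ of rank $n$ over a CW--complex $Y$ has a classifying map $Y\rightarrow X_{n}$. Its characteristic classes are the pullbacks of the classes on $X_{n}$. Theorems D and F give the following.

\head{Corollary 9.1.} \textsl{If $h(h+1)<n$, then every integral or mod $2$ characteristic class of $\xi$ of degree $<2^{h}$ is determined by the stable string bundle of $\xi$ and its Euler class.}$\square$

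\bigskip

By Theorem F an integral class in this range is determined by its rational and mod $2$ images. The two target rings are $H^{\ast}(B_{SO(n)};\mathbb{Q})/\left\langle p_{1}\right\rangle$ and the complete intersection $A_{n}$. So relations among string characteristic classes in this range can be checked in the same way as those among the spin characteristic classes in \cite{Du}.

\head{Example 9.2.} For $n=111$ Corollary 9.1 applies in all degrees below $1024$. For $n=1000$ we have $h=31$, and Theorem D places the first unstable mod $2$ class of $String(1000)$ between the degrees $2^{31}$ and $2^{44}$. For $Spin(1000)$ the same theorem gives a degree of at least $2^{499}$, in agreement with Quillen's Euler class of the spin representation.$\square$

\end{document}
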